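\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\csch}{\operatorname{csch}}

\begin{document}

\begin{center}
{\LARGE\bf Classification of Superposed Hyperbolic Kink and Pulse Solutions of Coupled $\phi^4$, NLS and MKdV Equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.4in}
\noindent{\bf Abstract:}

We classify the solutions of a coupled $\phi^4$, a coupled nonlinear Schr\"odinger (NLS) and a coupled modified Korteweg--de Vries (MKdV) model that are linear superpositions of hyperbolic kinks and pulses of a common width, placed at two or more centres. For arbitrary real couplings with nonzero cross terms, we prove that three or more centres never occur. The $\phi^4$ model has exactly fifteen two-centre families, of which Khare and Saxena found seven. For the NLS model we obtain in addition three-parameter families of complex travelling waves, exact moving bound states of two dark--bright solitons outside the Manakov case, and a necessary and sufficient condition on the couplings for existence. In the MKdV model only the kink--antikink pair occurs.

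\section{Introduction}

A sum of two solitary waves almost never solves a nonlinear equation. A classical exception is the kink--antikink profile of the Gross--Neveu model and of the polaron in polyacetylene \cite{dhn,cb}. Khare and Saxena \cite{ks} showed that coupled equations offer more possibilities. They listed seven solutions of a coupled $\phi^4$ model, seven corresponding solutions of a coupled NLS model and four solutions of a coupled MKdV model, each built from sums or differences of two kinks or two pulses. Later papers gave periodic analogues \cite{kbs} and the same seven hyperbolic forms for a nonlocal model \cite{ksn}.

These solutions come from trial forms with two centres and real profiles. This leaves open whether the list is complete, whether more centres are possible, and which couplings allow a superposition at all. Here we answer the three questions. The number of centres, their positions and all amplitudes are left free. In the NLS model the amplitudes may be complex, and each field may have its own carrier wave.

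It turns out that every two-centre profile is labelled by one real number $\sigma$, which ranges over two intervals and three isolated points. Any two different labels give a solution, and there are no other solutions. The hyperbolic solutions of \cite{ks} use only five values of $\sigma$.

The intervals give bound states of grey solitons. Exact dark--bright and dark--dark bound states are known for integrable couplings \cite{sk,owy}. For other couplings, single dark--bright solitons and their lattices are known in closed form \cite{yan}, while bound pairs have been studied variationally and numerically \cite{kat}. We have not found the two-centre grey profiles below in earlier work.

Several of our tools are standard. Laurent expansions are routinely used to classify closed-form solutions \cite{dk}, and the relation (\ref{res}) below is an integer-resonance condition of the kind derived in the Painlev\'e analysis of \cite{sa}. The condition on the poles in Step 2 is the locus condition of \cite{amm,dg}. The use of the third-order equation for a product of two solutions goes back to Hermite's treatment of the Lam\'e equation \cite{ww}. The couplings in Step 5 are those of the $1{:}6{:}1$ potential, whose link to coupled KdV flows is given in \cite{bef}. The bound on the number of centres comes from combining these tools with monotonicity and positivity along the line that contains the poles.

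The paper is arranged as follows. Sec.~2 lists the solutions of the coupled $\phi^4$ model and Sec.~3 those of the coupled NLS model. Sec.~4 proves that both lists are complete. Sec.~5 treats the coupled MKdV model, and Sec.~6 collects some open problems.

\section{Superposed Solutions of the Coupled $\phi^4$ Model}

The coupled $\phi^4$ equations are
\be\label{phi}
\phi_j''=(a_j+g_{j1}\phi_1^2+g_{j2}\phi_2^2)\,\phi_j\,,\qquad j=1,2\,.
\ee
In \cite{ks}, $g_{j1}$ and $g_{j2}$ are called $b_j$ and $d_j$. Throughout the paper the coefficients are real and
\[
g_{12}\,g_{21}\neq0\,.
\]
If $\phi_j(x)$ is a solution, so is $\beta\phi_j(\beta x)$, with $a_j$ replaced by $\beta^2a_j$. We therefore set the common inverse width equal to one. For real $x_1<\dots<x_N$ put
\[
T_l=\tanh(x-x_l)\,,\qquad H_l=\sech(x-x_l)\,,\qquad C_l=-H_l^2\,.
\]
A {\it superposition} is a function
\be\label{sup}
c+\sum_{l=1}^N(\alpha_lT_l+\gamma_lH_l)\,.
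\ee
A pair of superpositions has {\it $N$ centres} if neither vanishes identically and every $x_l$ occurs with a nonzero coefficient in at least one of them.

When $N=2$ we translate so that $x_1=-\Delta$ and $x_2=\Delta$, and write
\[
\kappa=\cosh2\Delta>1\,,\qquad \mu=\kappa^2-1\,,\qquad R=\frac1\zeta=\kappa+\cosh2x\,.
\]
The addition theorems give
\be\label{id}
\begin{aligned}
&T_1-T_2=2\sqrt\mu\,\zeta\,, &&T_1+T_2=2\zeta\sinh2x\,,\\
&H_1+H_2=4\zeta\cosh\Delta\cosh x\,, &&H_2-H_1=4\zeta\sinh\Delta\sinh x\,,\\
&Z:=C_1+C_2=-4\kappa\zeta+4\mu\zeta^2\,, &&\zeta'^2=4\zeta^2(1-2\kappa\zeta+\mu\zeta^2)\,.
\end{aligned}
\ee
For real $\sigma\neq0$ define
\be\label{EL}
P=\sigma^2+\kappa\sigma-2\,,\qquad
E(\sigma)=\frac{(\sigma+\kappa)P}{\mu\sigma}\,,\qquad
L(\sigma)=\frac{2(\sigma-\kappa)(\sigma^2-1)}{\mu\sigma}\,.
\ee
The roots $\sigma_\pm=\frac12(-\kappa\pm\sqrt{\kappa^2+8})$ of $P$ satisfy
\[
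\sigma_-<-\kappa<-1<0<\sigma_+<1<\kappa\,.
\]
Set $\varepsilon(\sigma)=-1$ for $\sigma=\pm1$ and $\varepsilon(\sigma)=1$ otherwise. There are six real profiles:
\[
\begin{array}{c|c|c|c}
\sigma&\Phi_\sigma&E(\sigma)&L(\sigma)\\ \hline
\kappa&T_1-T_2&4&0\\
-\kappa&T_1+T_2&0&4\\
-1&H_1+H_2&1&0\\
1&H_2-H_1&1&0\\
\sigma_\pm&T_1-T_2-2\sqrt\mu/(2\kappa+\sigma_\pm)&0&4\mu/(2\kappa+\sigma_\pm)^2
\end{array}
\]

\medskip
\noindent{\bf Theorem 1.} {\it Let a pair of real superpositions with $N\ge2$ centres solve Eq.~(\ref{phi}). Then $N=2$ and, after a translation, $\phi_j=A_j\Phi_{\sigma_j}$, where $\sigma_1\ne\sigma_2$ are two labels from the table and $A_1A_2\ne0$. Such a pair is a solution if and only if the numbers $M_{jl}=g_{jl}\,\varepsilon(\sigma_l)|A_l|^2$ obey}
\be\label{cond}
\begin{gathered}
\begin{pmatrix}M_{11}&M_{12}\\M_{21}&M_{22}\end{pmatrix}
=\frac1{\sigma_1-\sigma_2}
\begin{pmatrix}-\sigma_1-2\sigma_2&3\sigma_1\\-3\sigma_2&2\sigma_1+\sigma_2\end{pmatrix},\\
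a_j=E(\sigma_j)-M_{j1}L(\sigma_1)-M_{j2}L(\sigma_2)\,.
\end{gathered}
\ee

We derive this from Theorem 2 in the next section. Up to exchange of the fields there are thus $\binom62=15$ families.

\medskip
\noindent{\bf Superposed Solutions I to VII}

The seven forms in \cite{ks} are, in order, the pairs
\[
\{\kappa,-\kappa\},\ \{\kappa,1\},\ \{\kappa,-1\},\ \{1,-\kappa\},\ \{-1,-\kappa\},\ \{1,-1\},\ \{\sigma_+,\kappa\}.
\]
Some constraints printed in the February 2022 version of \cite{ks} need correction. For instance, Solution I requires $a_j=-2\beta^2$. As a check, for Solution V our Eq.~(\ref{cond}) reproduces Eq.~(29) of the later paper \cite{kbs}.

\medskip
\noindent{\bf Superposed Solutions VIII to XV}

The other eight pairs are
\[
\{\sigma_\pm,-\kappa\},\quad \{\sigma_\pm,1\},\quad \{\sigma_\pm,-1\},\quad \{\sigma_-,\kappa\},\quad \{\sigma_+,\sigma_-\}.
\]
For example, $\{\sigma_+,1\}$ with $\kappa=7/2$ gives
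\be\label{ex}
\phi_1=T_1-T_2-\frac2{\sqrt5}\,,\qquad \phi_2=\frac{H_2-H_1}{\sqrt2}\,,
\ee
provided $g_{11}=5$, $g_{12}=g_{21}=6$, $g_{22}=8$, $a_1=-4$ and $a_2=-19/5$.

\section{Superposed Solutions of the Coupled NLS Model}

We write the coupled NLS equations as
\be\label{nls}
iu_{jt}+u_{jxx}-(g_{j1}|u_1|^2+g_{j2}|u_2|^2)\,u_j=0\,.
\ee
The sign of $g$ is opposite to that in the NLS section of \cite{ks}, so positive couplings are repulsive. Travelling waves $u_j=e^{i(vx/2-v^2t/4+a_jt)}\psi_j(x-vt)$ satisfy
\be\label{ode}
\psi_j''=V_j\psi_j\,,\qquad V_j=a_j+g_{j1}|\psi_1|^2+g_{j2}|\psi_2|^2\,.
\ee
A {\it superposed solution with $N$ centres} is a solution $\psi_j=e^{iq_jx}f_j$, where $q_1,q_2$ are real and $(f_1,f_2)$ is a pair of superpositions with complex coefficients and $N$ centres.

The allowed labels now form the set
\[
\Sigma_\kappa=[\sigma_-,-\kappa]\ \cup\ (0,\sigma_+]\ \cup\ \{-1,1,\kappa\}\,.
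\]
The two intervals, which we call bands, make up the set where $E\le0$. At the three isolated points let $\Psi_\sigma=\Phi_\sigma$. On the bands let
\be\label{band}
\Psi_\sigma=e^{iqx}\Big[\theta(\kappa\sigma-1)-e^{i\chi}\tanh(x+\Delta)+e^{-i\chi}\tanh(x-\Delta)\Big]\,,
\ee
where
\[
\theta=\sqrt{\frac{2(\sigma+\kappa)}{\mu\sigma}}\,,\qquad \eta=\sqrt{-2P}\,,\qquad
q=\frac{\theta\eta}2\,,\qquad e^{i\chi}=\frac{\theta\sigma\sqrt\mu+i\eta}2\,.
\]
Note that $q^2=-E(\sigma)$ and $\theta^2\sigma^2\mu+\eta^2=4$, so $\chi$ is real. The wave number $q$ vanishes only at the band edges $-\kappa$ and $\sigma_\pm$. There $\Psi_\sigma$ equals $\Phi_\sigma$ up to a constant phase.

\medskip
\noindent{\bf Theorem 2.} {\it A superposed solution of Eq.~(\ref{ode}) with $N\ge2$ centres has $N=2$. After a translation, each $\psi_j$ equals $A_j\Psi_{\sigma_j}$ or $A_j\overline{\Psi}_{\sigma_j}$, where $A_j\neq0$ and $\sigma_1\neq\sigma_2$ lie in $\Sigma_\kappa$. Such a pair is a solution if and only if Eq.~(\ref{cond}) holds.}

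\medskip
We prove the last sentence here and the rest in Sec.~4. Put
\be\label{UV}
U_\sigma=L(\sigma)+Z+4\sigma\zeta\,,\qquad V_\sigma=E(\sigma)+2Z-4\sigma\zeta\,.
\ee
We claim that for all $\sigma\in\Sigma_\kappa$,
\be\label{prof}
\Psi_\sigma''=V_\sigma\Psi_\sigma\,,\qquad |\Psi_\sigma|^2=\varepsilon(\sigma)U_\sigma\,.
\ee
Write $\Psi_\sigma=\zeta y$. Since $\zeta''=4\zeta-12\kappa\zeta^2+8\mu\zeta^3$, the first relation is equivalent to
\be\label{y}
R\,[y''+(4-E)y]-4\sinh(2x)\,y'+4(\sigma-\kappa)y=0\,.
\ee
At $\sigma=\kappa,-1,1$ this is solved by $y=1,\cosh x,\sinh x$, and the second relation follows from (\ref{id}).

On the bands, $y=e^{iqx}(p\cosh2x+\gamma-i\eta\sinh2x)$ with $p=\theta(\kappa\sigma-1)$ and $\gamma=\theta(\sigma-\kappa)$. The coefficients of $\cosh 2x$, $1$ and $\sinh 2x$ in (\ref{y}) give
\[
\gamma=-\kappa q\eta-(\sigma+\kappa)p\,,\qquad \sigma\gamma=-q\eta-2p\,,\qquad (\sigma+\kappa)\eta=q(\kappa p-\gamma)\,.
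\]
These hold because $q\eta=-\theta P$ and $\kappa p-\gamma=\theta\mu\sigma$. Moreover,
\[
|y|^2=\theta^2[(\kappa\sigma-1)R-\mu\sigma]^2+\eta^2(R^2-2\kappa R+\mu)=LR^2+4(\sigma-\kappa)R+4\mu\,,
\]
which proves (\ref{prof}).

The pair in Theorem 2 therefore solves (\ref{ode}) exactly when
\[
V_{\sigma_j}=a_j+M_{j1}U_{\sigma_1}+M_{j2}U_{\sigma_2}\,.
\]
The functions $Z$, $\zeta$ and $1$ are linearly independent. Their coefficients give
\be\label{rows}
M_{j1}+M_{j2}=2\,,\qquad M_{j1}\sigma_1+M_{j2}\sigma_2=-\sigma_j\,,
\ee
and the stated value of $a_j$. As $\sigma_j\ne0$, Eq.~(\ref{rows}) forces $\sigma_1\neq\sigma_2$, and its solution is (\ref{cond}).

Theorem 1 is the case $q_1=q_2=0$ of Theorem 2, in which only the band edges and the isolated points remain.

\medskip
\noindent{\bf Grey--Grey Solutions}

Two interior points of the bands give a pair of grey solitons in each field. These families have the three continuous parameters $\Delta,\sigma_1,\sigma_2$, apart from scalings, translations, phases and boosts.

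\medskip
\noindent{\bf Dark--Bright Solutions}

For $\sigma_1\in(0,\sigma_+]$ and $\sigma_2=1$, Eq.~(\ref{cond}) makes all four couplings positive. As an example, take the fixed miscible couplings $g_{11}=5$, $g_{12}=g_{21}=6$, $g_{22}=8$. Then
\[
\psi_1=\Psi_{1/2}\,,\qquad \psi_2=\frac{\sech(x-\Delta)-\sech(x+\Delta)}{\sqrt2}
\]
is a solution for every $\kappa\in(1,7/2]$, provided $a_1=-q^2-5L$ and $a_2=1-6L$, where
\[
q^2=\frac{(2\kappa+1)(7-2\kappa)}{4\mu}\,,\qquad L=\frac{3(2\kappa-1)}{2\mu}\,.
\]
It is a bound state of two dark--bright solitons whose bright parts have opposite signs. It moves at speed $2q$ through the background and comes to rest at $\kappa=7/2$, where it reduces to (\ref{ex}).

\medskip
\noindent{\bf Corollary.} {\it Eq.~(\ref{ode}) has a superposed solution with $N\ge2$, for some $a_1,a_2$, if and only if $\det g\ne0$,
\be\label{res}
(g_{21}-2g_{11})(g_{12}-2g_{22})=g_{11}g_{22}\,,
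\ee
and the solution of $g_{j1}\rho_1+g_{j2}\rho_2=2$ $(j=1,2)$ satisfies}
\[
\rho_1\rho_2>0\ \ \text{if } g_{21}=3g_{11}\,,\qquad \max(\rho_1,\rho_2)>0\ \ \text{if } g_{21}\ne3g_{11}\,.
\]

\noindent{\it Proof.} The matrix in (\ref{cond}) has row sums 2, determinant $-2$ and $M_{12}+M_{21}=3$. Hence $\det g\neq0$ and $\rho_l=\varepsilon(\sigma_l)|A_l|^2$. For any invertible $g$,
\[
\rho_1=\frac{2(g_{22}-g_{12})}{\det g}\,,\qquad \rho_2=\frac{2(g_{11}-g_{21})}{\det g}\,,
\]
and $g_{12}\rho_2+g_{21}\rho_1=3$ is equivalent to (\ref{res}).

Conversely, (\ref{res}) gives $\det(g_{jl}\rho_l)=-2$, so $\rho_1\rho_2\ne0$. The matrix $(g_{jl}\rho_l)$ then has the form (\ref{cond}), with $r=\sigma_2/\sigma_1=-g_{21}\rho_1/(g_{12}\rho_2)\notin\{0,1\}$. Here $r=-1$ exactly when $g_{21}=3g_{11}$. It remains to see which $r$ can be realized with $\varepsilon(\sigma_l)$ equal to the sign of $\rho_l$. We use that $\sigma_+\to1$ as $\kappa\to1$.

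If both signs are negative, the labels are $\pm1$ and $r=-1$. If just one is negative, one label is $\pm1$. As $\kappa$ varies, the modulus of the other takes every positive value except 1, so exactly the ratios $r\ne-1$ occur. If both are positive, every $r$ occurs. For $r>0$ take both labels in $(0,\sigma_+]$, and for $r=-1$ take $\pm\kappa$. For other negative $r$ take $-\kappa$ and a point of $(0,\sigma_+]$, with $\kappa$ near 1. $\square$

\section{Completeness of the NLS and $\phi^4$ Solutions}

Fix a superposed solution of (\ref{ode}) with $N\ge2$. We continue it to complex $x$ and set $\psi_j^*(x)=\overline{\psi_j(\bar x)}$ and $I_j=\psi_j\psi_j^*$. Both $\psi_j$ and $\psi_j^*$ solve $y''=V_jy$. Hence their product obeys
\be\label{third}
I_j'''=4V_jI_j'+2V_j'I_j\,.
\ee

\medskip
\noindent{\bf Step 1: The poles}

Put $p_l=x_l+i\pi/2$. With $z=x-p_l$,
\[
T_l=\coth z\,,\qquad H_l=-i\csch z\,,\qquad C_l=\csch^2z=z^{-2}-\tfrac13+O(z^2)\,.
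\]
The functions $I_j$ and $V_j$ are rational in $e^x$, real on the real axis and bounded as ${\rm Re}\,x\to\pm\infty$. Their poles lie in $p_l+i\pi\mathbb Z$, and their Laurent coefficients at $\bar p_l=p_l-i\pi$ are conjugate to those at $p_l$. By Liouville's theorem, a function with these properties is fixed up to a real constant by its principal parts at $p_1,\dots,p_N$.

For real weights $\lambda_l$, the constant term of $\sum_l\lambda_lC_l$ at $p_k$ is $S_k-\lambda_k/3$, where
\[
S_k=\sum_{l\ne k}\lambda_l\csch^2(x_k-x_l)\,.
\]
Every $x_l$ with $l\ge3$ is closer to $x_2$ than to $x_1$. Therefore
\be\label{mono}
N\ge3\,,\quad \lambda_1=\lambda_2=1\,,\quad \lambda_l\ge0\,,\quad \lambda_N>0\quad\Longrightarrow\quad S_1<S_2\,.
\ee

If $y''=Vy$ has a solution $y=z^{-1}+s+\tau z+\cdots$, division gives
\be\label{locV}
V=2z^{-2}-2sz^{-1}+2(s^2-\tau)+2s(2\tau-s^2)z+O(z^2)\,.
\ee
In particular $V$ determines $s$ and $\tau$. So if both $\psi_j$ and $\psi_j^*$ have a pole, then
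\be\label{locI}
I_j=\rho_j\big[z^{-2}+2s_jz^{-1}+s_j^2+2\tau_j+O(z)\big]\,,\qquad \rho_j\ne0\,.
\ee
Also, if $V=\lambda z^{-2}+\cdots$ with $\lambda\ne0$, a nonzero meromorphic solution behaves as $z^m$ with $m(m-1)=\lambda$.

The residues of $\psi_j$ and $\psi_j^*$ at $p_l$ are nonzero multiples of $\alpha_l-i\gamma_l$ and $\bar\alpha_l-i\bar\gamma_l$. These vanish together only if $\alpha_l=\gamma_l=0$. Thus at every $p_l$ some $V_j$, and hence some $I_j$, has a double pole. We call the centre {\it shared} if both $I_1$ and $I_2$ have one, and {\it unshared} otherwise.

\medskip
\noindent{\bf Step 2: The rows of $g$ are different}

Suppose they are equal, which is the Manakov case. Then $V_1-V_2$ is constant, and both potentials have the form (\ref{locV}) at $p_l$, with the same $s$. Regular solutions are $O(z^2)$, so each $I_j$ is either regular or of the form (\ref{locI}).

Computing the residue of $V_1$ from the $I_j$ gives $4s$, while (\ref{locV}) gives $-2s$. Hence $s=0$ at every centre, and $V_1={\rm const}+2\sum_lC_l$. By (\ref{locV}) the coefficient of $z$ at $p_1$ must vanish. But it equals $2\sum_{l>1}(\csch^2)'(x_1-x_l)>0$, a contradiction.

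\medskip
\noindent{\bf Step 3: Unshared centres}

Let $I_1=\rho z^{-2}+\cdots$ at $p_l$, and let $I_2$ have no double pole there. The opposite case is symmetric. Then $g_{11}\rho=2$, and $V_2=g_{21}\rho z^{-2}+\cdots$ with $g_{21}\rho\ne0$. There are two possibilities.

(a) One of $\psi_2,\psi_2^*$ has a pole. Then $g_{21}=g_{11}$, the other has a double zero, and $I_2$ has a simple zero.

(b) Both vanish to the same order $m\ge2$, where $m(m-1)=2g_{21}/g_{11}$.

In both cases $I_2$ is regular. The residue of $V_1$ then gives $4s_1=-2s_1$, so $I_1$, $V_1$ and $V_2$ have no residue. In case (a), Eq.~(\ref{locV}) shows that neither $V_1$ nor $V_2$ has a term linear in $z$. Since $I_2$ has such a term, $\det g=0$. Together with $g_{21}=g_{11}\ne0$ this contradicts Step 2. So (b) holds.

We next show that $I_1$ and $I_2$ are even in $z$. Write
\[
I_1=\rho z^{-2}\Big(1+\sum_{n\ge1}e_nz^n\Big)\,,\qquad I_2=\rho'z^{2m}\Big(1+\sum_{n\ge1}e_n'z^n\Big)\,,
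\]
and suppose $n$ is the least odd index with $(e_n,e_n')\ne(0,0)$. The coefficient of $z^{n-5}$ in (\ref{third}) for $j=1$ gives
\[
(n+1)(n-4)(n-6)\,e_n=0\,,
\]
so $e_n=0$. The coefficient of $z^{2m+n-3}$ for $j=2$ then gives
\[
n(2m+n-1)(4m+n-2)\,e_n'=0\,,
\]
so $e_n'=0$, a contradiction.

It follows that the set of centres is symmetric about any unshared centre. There is therefore at most one unshared centre. If there is one, $N$ is odd and it is the middle centre. In particular $x_1$ and $x_N$ are shared.

At a shared centre,
\be\label{rho}
g_{j1}\rho_1+g_{j2}\rho_2=2\,,\qquad j=1,2\,.
\ee
If $\det g=0$, this would make the rows equal. Hence $\det g\neq0$, and $\rho_1,\rho_2$ are real and the same at all shared centres.

Finally, $x_2$ is shared too. Otherwise $N=3$, and we may assume (b) holds at $p_2$. Then $f_2$ has only the centres $x_1,x_3$, so it is a rational function of $e^x$ of degree at most four. It has zeros of order $m\geq2$ at $p_2$ and $\bar p_2$. Thus $m=2$ and $g_{21}=g_{11}$. By (\ref{rho}) the rows are then equal, contrary to Step 2.

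\medskip
\noindent{\bf Step 4: At most two centres, unless $M_{12}=M_{21}=3/2$}

Put $U_j=I_j/\rho_j$, $M_{jl}=g_{jl}\rho_l$ and $D=U_1-U_2$. By (\ref{rho}),
\[
V_1=a_1+2U_1-M_{12}D\,,\qquad V_2=a_2+2U_2+M_{21}D\,.
\]
The residues at a shared centre give
\be\label{ss}
3s_1=M_{12}(s_1-s_2)\,,\qquad 3s_2=-M_{21}(s_1-s_2)\,.
\ee

Suppose first that $M_{12}+M_{21}\ne3$. Then $s_1=s_2=0$. The constant terms give
\[
6\tau_1-2M_{12}(\tau_1-\tau_2)=-a_1\,,\qquad 6\tau_2+2M_{21}(\tau_1-\tau_2)=-a_2\,.
\]
This system has determinant $12(3-M_{12}-M_{21})\ne0$, so $\tau_j$ is the same at all shared centres. Choose $j$ so that $U_j$ is regular at the unshared centre, if there is one. Then $U_j$ is a constant plus the sum of $C_l$ over the shared centres. Its constant terms at $p_1$ and $p_2$ both equal $2\tau_j$. Hence $S_1=S_2$, and (\ref{mono}) gives $N=2$.

Suppose now that $M_{12}+M_{21}=3$, and put $W=(M_{21}U_1+M_{12}U_2)/3$. Then
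\be\label{VW}
V_j=a_j+3W-U_j\,.
\ee
By (\ref{locV}), (\ref{locI}) and Step 3,
\[
W=W_\infty+Z\,,\qquad Z=\sum_l\lambda_lC_l\,,
\]
where $W_\infty$ is a real constant, $\lambda_l=1$ at shared centres and $\lambda_l=m(m-1)/3>0$ at an unshared one. The constant terms of (\ref{VW}) at a shared $p_k$ give
\be\label{s2}
3s_j^2=a_j+3W_\infty-1+3S_k\,.
\ee
By (\ref{ss}), $M_{21}^2s_1^2=M_{12}^2s_2^2$. If $M_{12}\ne M_{21}$, then $M_{12}^2\neq M_{21}^2$, so this relation and (\ref{s2}) determine $S_k$ independently of $k$. Again (\ref{mono}) gives $N=2$.

\medskip
\noindent{\bf Step 5: The case $M_{12}=M_{21}=3/2$}

We use the following identity. If $U=W+G$ and $V=a+2W-G$, then $U'''=4VU'+2V'U$ becomes
\be\label{GW}
G'''-(4a+6W)G'+6GG'=-W'''+12WW'+4aW'\,.
\ee

In the present case $s_2=-s_1$, so $a_1=a_2=a$ by (\ref{s2}). Eq.~(\ref{GW}) holds for both $G=D/2$ and $G=-D/2$. Subtracting the two equations, and integrating their sum, we get
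\be\label{HS}
D'''=(b+6Z)D'\,,\qquad \tfrac34D^2=-Z''+6Z^2+\tilde bZ+d\,,
\ee
with real constants $b,\tilde b,d$. If $D$ is constant, then $s_j=0$ at the shared centres, and (\ref{s2}) and (\ref{mono}) give $N=2$. Assume it is not constant. Since $D^2$ has period $i\pi$, we have $D(x+i\pi)=\pm D(x)$. The Laurent coefficients of $D$ at $p_l$ are real for the upper sign and imaginary for the lower sign. Let $s^{(l)}$ be the value of $s_1$ at a shared $p_l$, so that $D$ has residue $4s^{(l)}$ there.

{\it Upper sign.} Now $D$ is rational in $e^{2x}$. Thus $D'$ behaves as a multiple of $e^{-2nx}$ as $x\to+\infty$, with $n\ge1$, and $b=4n^2\ge4$.

At an unshared centre we would have $m(m-1)=6$, so $\lambda_l=2$. There $D$ is even with a double pole, which gives $D'''/D'=12z^{-2}+O(z^2)$. But the constant term of $b+6Z$ is $b-4+6S_l>0$. Hence all centres are shared, and $D'=-4\sum_ls^{(l)}C_l$. Using $C_l''=4C_l+6C_l^2$, the first equation in (\ref{HS}) becomes
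\[
(b-4)\sum_ks^{(k)}C_k+6\sum_{k<l}(s^{(k)}+s^{(l)})\,C_kC_l=0\,.
\]
Take the coefficient of $z^{-2}$ at $p_k$, multiply by $s^{(k)}$ and sum over $k$. This gives
\[
(b-4)\sum_k(s^{(k)})^2+6\sum_{k<l}(s^{(k)}+s^{(l)})^2\csch^2(x_k-x_l)=0\,.
\]
All terms are nonnegative, so $s^{(k)}+s^{(l)}=0$ whenever $k\ne l$. For $N\ge3$ every $s^{(k)}$ would vanish and $D$ would be constant. Hence $N=2$.

{\it Lower sign.} At an unshared centre $D$ would have a real nonzero leading coefficient, so all centres are shared. Also $D\to0$ at infinity, so $d=0$ and
\[
\tfrac34D^2=(\tilde b-4)Z+12\sum_{k<l}C_kC_l\,.
\]
The double pole at $p_1$ gives $\tilde b-4=12(s^{(1)})^2-12S_1<0$, because $s^{(1)}$ is imaginary and $S_1>0$. Write $\tilde b-4=-\frac34h^2$ with $h>0$. For large positive $x$ expand
\[
D=\sum_{n\ {\rm odd}}D_ne^{-nx}\,,\qquad Z=\sum_{n\ge2\ {\rm even}}Z_ne^{-nx}\,.
\]
Since $Z_2<0$, we have $D_1\ne0$ and therefore $b=1$. Eqs.~(\ref{HS}) express $(n^2-\tilde b)Z_n$ for $n\ge2$, and $n(n^2-1)D_n$ for $n\ge3$, in terms of coefficients of lower index. These factors are nonzero, so $D_1$ determines both series.

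On the other hand, $Z=-\sech^2(x-x_0)$ and $D=\pm h\sech(x-x_0)$ solve (\ref{HS}) with the same constants. A choice of $x_0$ and of the sign matches $D_1$. The two solutions then coincide, which contradicts $N\ge2$.

We have shown that $N=2$ in every case, and that both centres are shared.

\medskip
\noindent{\bf Step 6: The two-centre profiles}

Fix $j$ and drop the index. We return to the notation of Sec.~2, so $Z=C_1+C_2$. By (\ref{locV}) and (\ref{locI}), $V+U=a+3Z$ for some real constant $a$. The constant terms give
\[
3s^2=a-1+3\csch^22\Delta
\]
at both $p_1$ and $p_2$. The function $G=U-Z$ has at most simple poles, with residues $2s$. These residues are therefore equal up to sign, and are real or imaginary. Hence
\[
G=d_0+d_1(h_1\pm h_2)\,,\qquad d_0,d_1\in\mathbb R\,,
\]
where $h_l=T_l$ or $h_l=H_l$.

Suppose $d_1\ne0$ and the combination is $T_1+T_2$ or $H_1\pm H_2$. Then $G-d_0$ changes sign under a map that preserves $Z$, namely $x\to-x$ or $x\to x+i\pi$ respectively. Splitting (\ref{GW}), with $W=Z$, under this map gives
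\[
G'''=(b+6Z)G'\,,\qquad b=4a-6d_0\,.
\]
Now $h_l'''=(b_0+6C_l)h_l'$, with $b_0=4$ for kinks and $b_0=1$ for pulses. Therefore
\[
(b-b_0)(h_1'\pm h_2')+6(C_2h_1'\pm C_1h_2')=0\,.
\]
The second bracket decays faster than the first as $x\to+\infty$. So $b=b_0$, and the second bracket must vanish. But it equals $-2C_1C_2$ for the kinks, and $C_1C_2[\sinh(x+\Delta)\pm\sinh(x-\Delta)]$ for the pulses. Neither is zero.

Thus $G$ is a constant plus a multiple of $T_1-T_2$. By (\ref{id}), for some real $\sigma,E,L$,
\[
U=L+Z+4\sigma\zeta\,,\qquad V=E+2Z-4\sigma\zeta\,.
\]
Insert these in (\ref{third}) and divide by $\zeta'$. The terms in $\zeta^3$ and $\zeta^2$ cancel, and the other two give
\[
\mu(E+L-1)=3(\sigma^2-1)\,,\qquad 2(\sigma-\kappa)(E-1)=(\sigma+2\kappa)L\,.
\]
Eliminating $E$ yields $\mu\sigma L=2(\sigma-\kappa)(\sigma^2-1)$. This excludes $\sigma=0$, and shows that $E$ and $L$ are given by (\ref{EL}). In particular $V=V_\sigma$.

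If $L=0$, then $\sigma\in\{-1,1,\kappa\}$. Both $\psi$ and $\Psi_\sigma$ are then decaying solutions of $y''=V_\sigma y$. Their Wronskian vanishes, so they are proportional.

If $L\ne0$, then $\psi=e^{iq_jx}(c+O(e^{-x}))$ as $x\to+\infty$, with $c\ne0$. Hence $E=-q_j^2\le0$, and $\sigma$ lies in a band. One of $\Psi_\sigma$ and $\overline\Psi_\sigma$ has the same wave number as $\psi$. Its Wronskian with $\psi$ tends to zero, so again the two are proportional.

Together with the computation in Sec.~3, this proves Theorem 2 and hence Theorem 1. $\square$

\section{Superposed Solutions of the Coupled MKdV Model}

The coupled MKdV equations of \cite{ks} are
\[
u_{jt}+u_{jxxx}+6(g_{j1}u_1^2+g_{j2}u_2^2)\,u_{jx}=0\,.
\]
Real travelling waves $u_j=\phi_j(x-vt)$ satisfy
\be\label{mk}
\phi_j'''=V_j\phi_j'\,,\qquad V_j=v-6(g_{j1}\phi_1^2+g_{j2}\phi_2^2)\,.
\ee

\noindent{\bf Theorem 3.} {\it Let a pair of nonconstant real superpositions with $N\ge2$ centres solve Eq.~(\ref{mk}). Then $N=2$ and, after a translation,
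\[
\phi_j=b_j+A_jF\,,\qquad F=\tanh(x+\Delta)-\tanh(x-\Delta)-\coth2\Delta\,,
\]
with real $b_j$ and $A_j\neq0$. Such a pair is a solution if and only if, for $j=1,2$,}
\[
\sum_lg_{jl}A_l^2=-1\,,\qquad \sum_lg_{jl}A_lb_l=0\,,\qquad v=4-6\coth^22\Delta+6\sum_lg_{jl}b_l^2\,.
\]

\noindent{\it Proof.} By (\ref{id}), $F^2=\coth^22\Delta+Z$ and $F'''=(4+6Z)F'$. Comparing powers of $F$ gives the last assertion.

For the first assertion, note that if $\phi_j=r_j(z^{-1}+s_j+\tau_jz+\cdots)$ at $p_l$, then
\be\label{mkl}
V_j=6z^{-2}+6\tau_j+O(z)\,.
\ee
Call a centre shared if both fields have a pole there. We first construct a function $f=(\phi_1-b_1)/A$, with $b_1$ and $A^2$ real, such that $V_1={\rm const}+6f^2$ and $f$ has a pole at every centre.

Suppose that $\det g=0$ and some centre is shared. The double poles in (\ref{mkl}) show that the rows of $g$ are equal. Then $\phi_1'$ and $\phi_2'$ are decaying solutions of the same linear equation, so $\phi_2$ is an affine function of $\phi_1$. Thus $V_1$ is a quadratic polynomial in $\phi_1$, and completing the square gives $f$.

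Suppose instead that $\det g\ne0$, or that no centre is shared. The double poles and residues in (\ref{mkl}) then show that $r_j^2$ is real and $s_j=0$ at every pole of $\phi_j$. Hence
\[
\phi_j^2={\rm const}+\sum_lr_{jl}^2C_l\,,
\]
where $r_{jl}$ is the residue at $p_l$. It follows that $\phi_j(x+i\pi)=\pm\phi_j(x)$, so $\phi_j$ contains only kinks or only pulses. The nonzero $r_{jl}^2$ thus have one sign for each $j$. Since $(\csch^2)''>0$ on the real axis, $(\phi_j^2)''$ has no zero on the line ${\rm Im}\,x=\pi/2$.

Now let $\phi_2$, say, be regular at an unshared centre. There $V_2$ has a double pole, because $g_{21}\ne0$. So $\phi_2'$ vanishes to order at least two, and $(\phi_2^2)''=0$, a contradiction. Hence all centres are shared and $\det g\ne0$. The numbers $r_j^2$ are then independent of the centre, and $\phi_1^2/r_1^2-\phi_2^2/r_2^2$ is constant. We may take $f=\phi_1/r_1$, and the argument below applies equally to $\phi_2/r_2$.

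In both cases (\ref{mkl}) gives $f=\pm(z^{-1}+\tau z+\cdots)$ at each centre, with $6\tau={\rm const}+12\tau$. So $f^2={\rm const}+\sum_lC_l$, and its constant term $2\tau$ is the same at all centres. By (\ref{mono}), $N=2$.

As $f^2$ has period $i\pi$, the function $f$ equals $c+T_1\pm T_2$ or $i(H_1\pm H_2)$, up to sign. Its constant terms at $p_1$ and $p_2$ must both vanish. For the pulses they are $\pm\csch2\Delta\neq0$. For $c+T_1+T_2$ they are $c\mp\coth2\Delta$, which are not both zero. For $c+T_1-T_2$ they vanish exactly when $c=-\coth2\Delta$. Hence $f=\pm F$. $\square$

\medskip
The MKdV Solutions I, III and IV of \cite{ks} have the form found in Theorem 3. Their Solution II contains the field $T_1+T_2$, and is not a solution for any couplings. This can also be seen directly. The derivative $H_1^2+H_2^2$ vanishes at the complex points where $\cosh2x=-1/\kappa$, and $V_j$ is regular there. Eq.~(\ref{mk}) would force the third derivative to vanish at these points, but it equals $-12H_1^4\ne0$.

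\section{Conclusion and Open Problems}

We have determined all superpositions of equal-width kinks and pulses with two or more centres in three models of two mutually coupled fields. None has more than two centres. The $\phi^4$ model has fifteen families. The NLS model has one solution for each pair of distinct points of $\Sigma_\kappa$, up to the stated symmetries, and its couplings must satisfy Eq.~(\ref{res}). The MKdV model admits only the kink--antikink pair.

Some questions remain.

\begin{enumerate}

\item We have not studied stability. The dark--bright pairs of Sec.~3 are natural candidates, since pairs of this type are numerically stable in a range of couplings \cite{kat}.

\item Our definition, like the solutions in \cite{ks}, uses a single width. With several widths the poles no longer lie on one horizontal line, and (\ref{mono}) is not available. Are there further solutions of that kind?

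\item The bound $N\le2$ depends on the number of fields. For arbitrary centres, the $2N+1$ superpositions $\phi_n=e^{nx}/\prod_l\cosh(x-x_l)$, with integer $|n|\le N$, solve a system of type (\ref{phi}) with $2N+1$ fields. Indeed, each $\phi_n''/\phi_n$ is a linear combination of the $\phi_{n'}^2$. What is the largest number of centres that a given number of fields can carry?

\item The periodic solutions of \cite{kbs} have real profiles. It would be natural to look for elliptic versions of the band profiles (\ref{band}).

\end{enumerate}

\end{document}
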